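\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lgr}{lgr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\mr}{M_{m,n}(\R)}
\newcommand{\nz}{\smallsetminus\{0\}}
\newcommand{\ld}{\lgr^F_\phi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

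\title{Density of the weighted Lagrange spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11J06; 11J13, 11H46, 37A17}
\keywords{Approximation with weights, Lagrange spectrum, space of lattices, product of three linear forms}

\begin{document}

\begin{abstract}
Kleinbock proved that the Lagrange spectrum of $m\times n$ matrices, $m+n\ge3$, is dense in the interval between $0$ and its supremum, and left open the case of approximation with weights. We prove the weighted statement for all weights when $m+n=3$. In higher dimensions we prove it for a class of weights that contains the equal weights and, for vectors and linear forms, all weights whose largest entry is repeated. We also show that the matrices in any open set with Lagrange constant in $(c,c')$ have the same Hausdorff dimension as all the matrices with Lagrange constant greater than $c$. For $m+n=3$ a counterexample to Littlewood's conjecture would obstruct the dynamical argument. We confine any such obstruction to the interval $[0,1/17]$, and cover that interval by an explicit construction which is uniform in the weights.
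\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lagrange spectra without weights}
The classical Lagrange spectrum records the values of $\liminf_{q\to\infty}q\dist(q\alpha,\Z)$ for $\alpha\in\R$. It contains an interval starting at $0$, called Hall's ray, but it has many gaps and is discrete above $1/3$; see \cite{CF}.

In higher dimensions the gaps disappear. The first results, due to Akhunzhanov and Moshchevitin \cite{AM} and Akhunzhanov \cite{A}, placed points of the spectrum in short intervals near $0$; see also Ward \cite{W}. Kleinbock \cite[Theorem 1.1]{K} proved that for $m\times n$ matrices with $m+n\ge3$ and arbitrary norms the spectrum is dense between $0$ and its supremum, and that each open subinterval is hit by a dense set of matrices. Cheung, Wang and Zhang \cite{CWZ} found a Hall's ray for vectors in $\R^2$.

\subsection{The weighted Lagrange spectrum}
Fix positive weights $\va=(a_1,\dots,a_m)$ and $\vb=(b_1,\dots,b_n)$, ordered and normalized by
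\[
a_1\ge\dots\ge a_m,\qquad b_1\le\dots\le b_n,\qquad \textstyle\sum a_i=\sum b_j=1 .
\]
An \textsl{$\va$-gauge} is a continuous function $\rho:\R^m\to\R_{\ge0}$ that vanishes only at $0$ and satisfies $\rho(e^{a_1t}y_1,\dots,e^{a_mt}y_m)=e^t\rho(\vy)$. The \textsl{standard} gauge is $\|\vy\|_\va=\max_i|y_i|^{1/a_i}$, and all the others are comparable to it. For equal weights, the $m$-th power of any norm is a gauge. Given an $\va$-gauge $\rho$, a $\vb$-gauge $\sigma$ and $A\in\mr$, put
\[
\lgr_{\rho,\sigma}(A):=\liminf_{\vq\in\Z^n,\ \vq\to\infty}\ \sigma(\vq)\min_{\vp\in\Z^m}\rho(A\vq-\vp).
\]
The set $\mathbb L_{\rho,\sigma}$ of these numbers is the \textsl{weighted Lagrange spectrum}. We write $L_{\rho,\sigma}$ for its supremum.

Whether the density theorem survives with weights is left open in \cite[\S4.2]{K}, even when some of the weights coincide. The closest result is due to Wei and Yang \cite{WY}. For $n=1$, $m\ge2$ and all weights, they show that every sufficiently small value is attained, on a set of nearly full dimension. This does not exclude gaps higher in the spectrum.

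Let $k$ be the number of $a_i$ equal to $a_1$, and $l$ the number of $b_j$ equal to $b_n$. We shall use the condition
\begin{equation}\label{cond}
ka_1+b_n>1\quad\text{and}\quad a_1+lb_n>1 .
\end{equation}
It holds automatically if $\min(m,n)=1$, if $m=n=2$, or if the weights are equal. Throughout, $\dim$ is Hausdorff dimension.

\begin{theorem}\label{main}
Assume one of the following:
\begin{itemize}
\item[\rm(i)] $m+n=3$, the weights are arbitrary, and $\rho,\sigma$ are the standard gauges;
\item[\rm(ii)] $k+l\ge3$, condition \eqref{cond} holds, and $\rho,\sigma$ are arbitrary gauges.
\end{itemize}
Then $\overline{\mathbb L_{\rho,\sigma}}=[0,L_{\rho,\sigma}]$. Moreover, for $0\le c<c'\le L_{\rho,\sigma}$ and any non-empty open $W\subset\mr$, the set
\begin{equation}\label{target}
\{A\in W: c<\lgr_{\rho,\sigma}(A)<c'\}
\end{equation}
is non-empty and has the same dimension as $\{A\in\mr:\lgr_{\rho,\sigma}(A)>c\}$. In case {\rm(i)} one also has $L_{\rho,\sigma}\ge1/17$.
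\end{theorem}

Case (i) settles the weighted problem for vectors in $\R^2$ and for linear forms in two variables. In particular, for all $a,b>0$ with $a+b=1$ the values
\[
\liminf_{q\to\infty}\ q\max\big(\dist(q\xi_1,\Z)^{1/a},\,\dist(q\xi_2,\Z)^{1/b}\big),\qquad \xi\in\R^2,
\]
are dense between $0$ and their supremum. Case (ii) contains \cite[Theorem 1.1]{K} as the special case $k=m$, $l=n$. It also covers vectors and linear forms of any dimension whose largest weight is repeated. We do not reach all weights when $m+n\ge4$; see \S\ref{open}.

\subsection{A scheme of proof via the space of lattices}
Let $d=m+n$, $G=\SL_d(\R)$, $\Gamma=\SL_d(\Z)$, and let $X_d=G/\Gamma$ be the space of unimodular lattices. Put
\[
g_t=\diag(e^{a_1t},\dots,e^{a_mt},e^{-b_1t},\dots,e^{-b_nt}),\quad
u_A=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix},\quad x_A=u_A\Z^d,
\]
and $F=\{g_t:t\ge0\}$. The function
\[
\phi(x):=\min\big\{\max\big(\rho(\vy),\sigma(\vy')\big)^2:(\vy,\vy')\in x\nz\big\}
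\]
is continuous, positive and bounded on $X_d$, and the sets $\{\phi\ge\varepsilon\}$, $\varepsilon>0$, are compact. As in \cite{K}, write $\ld(x):=\liminf_{t\to\infty}\phi(g_tx)$. This is positive exactly when $Fx$ is bounded, and in that case $\omega(x)$ will denote the compact connected set of limit points of $g_tx$ as $t\to\infty$. We need the following form of Dani's correspondence \cite{D1,K98,K}.

\begin{proposition}\label{corr}
$\lgr_{\rho,\sigma}(A)=\ld(x_A)$ for every $A\in\mr$.
\end{proposition}

The argument of \cite{K} has two steps. First, $\ld$ is lowered continuously to $0$ by moving a lattice along the centralizer of $F$. Second, each value obtained in this way is approximated by values at lattices $x_A$. We keep this plan, but with weights both steps break down. The second needs $\{u_A\}$ to be the whole expanding horospherical subgroup, which is true only for equal weights. The first needs a repeated eigenvalue of $g_t$, since otherwise the centralizer has bounded orbits.

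\subsection{The main dynamical results}
Let $U^-=\{u\in G:g_tug_{-t}\to I_d\text{ as }t\to\infty\}$. Let $H\cong\SL_{k+l}(\R)$ be the subgroup of $G$ acting on the first $k$ and the last $l$ coordinates, and let $C$ be the identity component of the centralizer of $F$ in $H$. Our replacement for the second step does not try to approximate arbitrary lattices, only the $C$-translates of lattices $x_A$.

\begin{theorem}\label{twist}
Assume \eqref{cond}, and let $Fx_A$ be bounded. For all non-empty open sets $O\subset C$ and $W\subset\mr$ there is $A'\in W$ with $x_{A'}\in U^-Ox_A$.
\end{theorem}

When $k+l\ge3$ all $C$-orbits are unbounded, and this gives case (ii). Now let $d=3$ and $k=l=1$. Then $C=\{\diag(e^s,1,e^{-s})\}$, and $C$ and $\{g_t\}$ generate the group $D$ of positive diagonal matrices in $G$. Moving $x_A$ along $D$ lowers its Lagrange constant as far as
\[
\nu(A):=\inf_{y\in\omega(x_A)}N(y),\qquad\text{where}\quad N(y):=\inf_{\vv\in y\nz}|v_1v_2v_3| .
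\]
A counterexample to Littlewood's conjecture would have $\nu(A)>0$, so we cannot expect to prove that $\nu$ vanishes. The following will be enough.

\begin{theorem}\label{floor}
Let $d=3$ and $k=l=1$, and consider the matrices $A$ with $Fx_A$ bounded.
\begin{itemize}
\item[\rm(a)] All of them satisfy $\nu(A)\le1/17$.
\item[\rm(b)] Those with $\nu(A)>0$ form a set of dimension zero.
\end{itemize}
\end{theorem}

Part (a) rests on a theorem of Swinnerton-Dyer \cite{SD}, and gives density above $1/17$. Part (b) rests on the work of Einsiedler, Katok and Lindenstrauss \cite{EKL}. It gives density below $1/17$, provided that many matrices reach this level. That is the content of our last result.

\begin{theorem}\label{explicit}
Let $d=3$, with arbitrary weights and the standard gauges. There is $z\in D$ such that $\{A:\ld(zx_A)\ge1/17\}$ has positive dimension.
\end{theorem}

Theorems \ref{twist} and \ref{floor} are proved in \S\ref{dyn}. In \S\ref{dioph} we prove Proposition \ref{corr} and Theorem \ref{explicit}, and deduce Theorem \ref{main}. The remaining cases are discussed in \S\ref{open}.

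\section{Dynamical Lagrange constants}\label{dyn}

\subsection{Translates by the centralizer}
If $Fx$ is bounded, $z$ commutes with $F$ and $u\in U^-$, then $\omega(uzx)=z\omega(x)$. Hence
\begin{equation}\label{minomega}
\ld(uzx)=\min_{y\in\omega(x)}\phi(zy).
\end{equation}
In particular this quantity is continuous in $z$ and independent of $u$, as observed in \cite[\S2]{K}.

Split $\R^d=E_1\oplus E_2\oplus E_3\oplus E_4$ into consecutive coordinate subspaces of dimensions $k$, $m-k$, $n-l$, $l$. Thus $H=\SL(E_1\oplus E_4)$. Write accordingly
\[
A=\begin{pmatrix}A_1&A_0\\A_3&A_2\end{pmatrix},\qquad A_0\in M_{k,l}(\R),
\]
and call $A_0$ the \textsl{corner} of $A$. We regard $u_{A_0}$ as an element of $H$, and $x_{A_0}\in X_{k+l}$ as a lattice in $E_1\oplus E_4$.

\begin{lemma}\label{irr}
If \eqref{cond} holds and $Fx_A$ is bounded, then
\begin{equation}\label{nondeg}
A_0\vq\notin\Q^k\ \text{ for }\vq\in\Z^l\nz,\qquad A_0^T\vp\notin\Q^l\ \text{ for }\vp\in\Z^k\nz .
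\end{equation}
\end{lemma}

\begin{proof}
If the first statement fails, then $x_A$ contains a vector of $(E_2\oplus E_4)\smallsetminus E_2$. Together with $E_2\cap\Z^d\subset x_A$ it generates a subgroup whose covolume is multiplied by $e^{(1-ka_1-b_n)t}$ under $g_t$. This tends to $0$, so $Fx_A$ is unbounded by Minkowski's theorem and Mahler's criterion.

If the second statement fails, then the dual lattice of $x_A$ contains $E_3\cap\Z^d$ and a vector of $(E_1\oplus E_3)\smallsetminus E_3$. Under $g_{-t}$ the covolume of the subgroup they generate is multiplied by $e^{(1-lb_n-a_1)t}\to0$, with the same conclusion.
\end{proof}

Put $U_0^-=U^-\cap H$. The next lemma is a case of Dani's description of horospherical orbit closures \cite{D2}. We include a short proof.

\begin{lemma}\label{dense}
If $A_0$ satisfies \eqref{nondeg}, then $U_0^-x_{A_0}$ is dense in $X_{k+l}$.
\end{lemma}

\begin{proof}
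Let $f_s\in H$ act by $e^{s/k}$ on $E_1$ and by $e^{-s/l}$ on $E_4$. We use two standard facts. By quantitative non-divergence \cite[Theorem 5.2]{KM2}, there is a compact $K\subset X_{k+l}$ with the following property: if $y\in X_{k+l}$, $B\subset U_0^-$ is a ball, and each non-zero primitive subgroup of $y$ is given covolume at least $1$ by some element of $B$, then $By$ meets $K$. By equidistribution of expanding horospheres \cite[Proposition 2.2.1]{KM1}, a given non-empty open set meets $f_{-s}U_0^-y$ for all $y\in K$ once $s$ is large.

A $U_0^-$-invariant subspace of $E_1\oplus E_4$ either lies in $E_4$ or contains it. By \eqref{nondeg}, no proper non-zero subspace of this kind is spanned by vectors of $x_{A_0}$, and the same is then true for $f_sx_{A_0}$. So the squared covolume of each proper non-zero primitive subgroup of $f_sx_{A_0}$ is an unbounded polynomial on $U_0^-$. Only finitely many of these subgroups have covolume less than $1$. The first fact, applied to a large ball, gives $y_s\in K\cap U_0^-f_sx_{A_0}$. Since $U_0^-x_{A_0}=f_{-s}U_0^-y_s$ for every $s$, the second fact finishes the proof.
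\end{proof}

\begin{proof}[Proof of Theorem \ref{twist}]
We may assume that $W=W_0\times W_1$, where $W_0$ restricts the corner and $W_1$ the other entries.

\smallskip\noindent\textbf{Step 1: the corner.}
The set $U_0^-O^{-1}\{x_B:B\in W_0\}$ is open in $X_{k+l}$. By Lemmas \ref{irr} and \ref{dense} it meets $U_0^-x_{A_0}$. Therefore
\[
zu\,u_{A_0}\gamma=u_{A_0'}\qquad\text{for some }z\in O,\ u\in U_0^-,\ \gamma\in H\cap\Gamma,\ A_0'\in W_0 .
\]
Let $\mathcal N$ be the unipotent radical of the stabilizer of the flag $E_2\subset E_2\oplus E_1\oplus E_4\subset\R^d$. It is normalized by $H$, and $u_A\in\mathcal Nu_{A_0}$. Hence $zu\,u_A\gamma\in\mathcal Nu_{A_0'}$.

An element of $\mathcal N$ preserves $E_1\oplus E_2$. Its block diagonal part with respect to $\R^m\oplus\R^n$ differs from the identity by maps $E_1\to E_2$ and $E_3\to E_4$, and so lies in $U^-$. Thus every element of $\mathcal N$ has the form $u'u_B$, where $u'\in U^-$ and $B$ has zero corner. We obtain a matrix $A'$ with corner $A_0'$ such that $x_{A'}\in U^-zx_A$. In particular $Fx_{A'}$ is bounded, so $A_0'$ satisfies \eqref{nondeg}.

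\smallskip\noindent\textbf{Step 2: the other entries.}
For integer matrices $P$ and $Q$ of sizes $(m-k)\times k$ and $l\times(n-l)$, the matrix
\[
\begin{pmatrix}I&0\\P&I\end{pmatrix}A'\begin{pmatrix}I&0\\Q&I\end{pmatrix}
=\begin{pmatrix}A_1'+A_0'Q&A_0'\\A_3'+A_2'Q+PA_1'+PA_0'Q&A_2'+PA_0'\end{pmatrix}
\]
arises from conjugating $u_{A'}$ by an element of $U^-\cap\Gamma$. Its lattice therefore lies in $U^-x_{A'}$. Adding an integer matrix does not change the lattice. It remains to see that the three blocks outside the corner are jointly dense modulo $1$ as $P$ and $Q$ vary.

A non-trivial integer combination of their entries is a polynomial in the entries of $P$ and $Q$. If it involves the lower left block, then it has an irrational quadratic coefficient, because the entries of $A_0'$ are irrational. Otherwise it has an irrational linear coefficient, by \eqref{nondeg}. Weyl's equidistribution theorem now gives the density.
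\end{proof}

\subsection{Bounded orbits of the diagonal group}
Here $d=3$ and $k=l=1$, so $U^-$ is the full lower triangular unipotent group. Let $U^+$ be its transpose. For $\varepsilon>0$ the set $\{N\ge\varepsilon\}$ is compact and $D$-invariant, and $Dy$ is bounded if and only if $N(y)>0$. We quote two results.

\begin{itemize}
\item[(SD)] The lattices $y\in X_3$ with $N(y)>1/17$ lie on finitely many compact $D$-orbits. This is Swinnerton-Dyer's computer-assisted classification \cite{SD} of the lattices of determinant at most $17$ that have no non-zero point in $|v_1v_2v_3|<1$. Up to diagonal maps there are finitely many, and they come from totally real cubic fields.
\item[(EKL)] A compactly supported $D$-invariant probability measure on $X_3$ has zero entropy for every element of $D$. This follows from \cite[Theorem 1.3 and Corollary 1.4]{EKL} by ergodic decomposition. Also, the entropy of $g_1$ is upper semicontinuous on invariant measures supported in a fixed compact set \cite[\S9]{EKL}.
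\end{itemize}

Part (a) below is an isolation argument in the spirit of Davenport and Rogers \cite{DR}. Part (b) adapts the passage from entropy to dimension in \cite{EKL}.

\begin{proof}[Proof of Theorem \ref{floor}]
(a) Suppose that $\nu(A)>1/17$. By (SD), the connected set $\omega(x_A)$ lies in one compact orbit $Y$. Let $B^\pm_r\subset U^\pm$ consist of the matrices whose off-diagonal entries are less than $r$ in absolute value. For small $r$, the map $(u^+,u^-,y)\mapsto u^+u^-y$ is a homeomorphism from $B_{2r}^+\times B_{2r}^-\times Y$ onto a neighborhood of $Y$. For all $t\ge t_0$, say, $g_tx_A$ lies in $B_r^+B_r^-Y$. Write $g_{t_0}x_A=u^+u^-y$ in these coordinates. Then
\[
g_{t_0+s}x_A=(g_su^+g_{-s})(g_su^-g_{-s})\,g_sy .
\]
If $u^+\ne I_3$, the first factor lies in $B_{2r}^+\smallsetminus B_r^+$ for some $s>0$, while the second stays in $B_r^-$. This contradicts the uniqueness of the coordinates. Hence $ux_A\in Y$ for some $u\in U^-$.

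If $(m,n)=(2,1)$, then $x_A$ contains $(0,1,0)$. So $ux_A$ contains a non-zero vector with first coordinate zero. If $(m,n)=(1,2)$, then the dual of $x_A$ contains $(0,1,0)$. So the dual of $ux_A$ contains a non-zero vector with third coordinate zero. In both cases $Dux_A$ is unbounded, a contradiction.

\smallskip
(b) Fix $\varepsilon>0$ and let $Y=\{N\ge\varepsilon\}$. It suffices to show that $\{A:\omega(x_A)\subset Y\}$ has dimension zero. For $\delta>0$ consider the compact set
\[
K_\delta=\{x:\dist(g_tx,Y)\le\delta\text{ for all }t\ge0\},
\]
and let $h_\delta$ be the topological entropy of $g_1$ on it.

We claim that $h_\delta\to0$ as $\delta\to0$. Otherwise the variational principle and upper semicontinuity give a $g_1$-invariant measure on $Y$ with entropy $h>0$. Its averages over large boxes in $D$ are supported on $Y$ and have entropy $h$. A limit of these averages is $D$-invariant and has entropy at least $h$, contrary to (EKL).

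If $\omega(x_A)\subset Y$, then $A$ lies in $\mathcal A_T=\{A:g_Tx_A\in K_\delta\}$ for some $T\in\N$. For $A,A'\in\mathcal A_T$ we have $g_tx_{A'}=u_{B(t)}g_tx_A$, where $B(t)_{ij}=e^{(a_i+b_j)t}(A'-A)_{ij}$ and $1\le a_i+b_j\le2$. Fix $r>0$ much smaller than the injectivity radius on $K_\delta$. If $re^{-J}\le\|B(T)\|_\infty\le r$ with $J\in\N$, then $r\le\|B(T+i)\|_\infty\le e^2r$ for some integer $0\le i\le J$. So the orbits of $g_Tx_A$ and $g_Tx_{A'}$ separate by a fixed distance within $J$ steps. Consequently small pieces of $\mathcal A_T$ have upper box dimension at most $h_\delta$. Take the union over $T$ and let $\delta\to0$.
\end{proof}

\section{Diophantine spectrum}\label{dioph}

\subsection{The correspondence}

\begin{proof}[Proof of Proposition \ref{corr}]
If $A\vq\in\Z^m$ for some integer $\vq\ne0$, both sides vanish. Assume otherwise. For $\vq\ne0$ put $P=\rho(A\vq-\vp)$ and $Q=\sigma(\vq)$. Then $\max(e^tP,e^{-t}Q)^2\ge PQ$, with equality when $e^{2t}=Q/P$. For the best choice of $\vp$ the number $P$ is bounded, so this $t$ tends to infinity with $\vq$. Hence $\ld(x_A)\le\lgr_{\rho,\sigma}(A)$. Conversely, since $\phi$ is bounded, the vectors realizing $\phi(g_tx_A)$ satisfy $\rho(A\vq-\vp)\to0$ as $t\to\infty$. This forces $\vq\to\infty$ and gives the opposite inequality.
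\end{proof}

\subsection{A recursion for rational points}\label{rec}
We turn to Theorem \ref{explicit}. Let $a\ge b$ be the two weights on the two-dimensional side, so that $a+b=1$ and $0<b\le1/2$. We construct $\xi\in\R^2$ as a limit of rational points, each chosen by means of the Farey lattice of its predecessor. Constructions of this kind appear in \cite{AM,Ch,WY}. The point here is to obtain the constant $1/17$ for every $b$.

Fix $\kappa,\Delta>0$, and put $M=\diag(\kappa,\Delta/\kappa)$ and $S_r=\diag(r^{-b},r^{-a})$. For a primitive vector $(\vp,q)\in\Z^2\times\N$, the map
\begin{equation}\label{farey}
\Z^3\ni(\vp',q')\longmapsto MS_q(q\vp'-q'\vp)
\end{equation}
has kernel $\Z(\vp,q)$. Its image $\Lambda(\vp,q)\subset\R^2$ is a lattice of covolume $\Delta$, since $q\Z^2+\Z\vp$ has covolume $q$.

A \textsl{state} is a triple $(\vp,q,\ve)$ with $\ve$ primitive in $\Lambda(\vp,q)$. The initial state is $(0,1,(\kappa,0))$. A \textsl{step} consists in choosing a primitive $\vv\in\Lambda(\vp,q)$ and a preimage $(\vp',q')$ of $\vv$ under \eqref{farey}. The ratio $R=q'/q$ can be placed, in exactly one way, in any half-open interval of length $1$. The pair $(\vp,q),(\vp',q')$ extends to a basis of $\Z^3$. So if $R>0$, then $(\vp',q',\ve')$ is again a state, where
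\[
\ve':=S_R\vv=(R^{-b}v_1,\,R^{-a}v_2).
\]
Primes will always refer to the next state. We use steps of two kinds:
\begin{itemize}
\item a \textsl{straight step} has $\vv=\pm\ve$;
\item a \textsl{turn with threshold $V>0$} has
\[
|\det(\ve,\vv)|=\Delta,\qquad V\le|v_1|<V+|e_1|,\qquad |v_2|\le\Delta/|e_1| .
\]
\end{itemize}
A turn is possible whenever
\begin{equation}\label{canturn}
e_1\ne0\quad\text{and}\quad|e_2|\,(V+|e_1|)\le2\Delta .
\end{equation}
Indeed, choose $\iota=\pm1$ with $\iota e_2\le0$. The lattice vectors with $e_1v_2-e_2v_1=\iota\Delta$ form a coset of $\Z\ve$, so one of them has $v_1\in[V,V+|e_1|)$. For it, $|e_1v_2|=\big|\Delta-|e_2|v_1\big|\le\Delta$. At every step we are free to use either $\vv$ or $-\vv$.

In both constructions below the vectors $\vv$ are bounded and $5/2<R\le13$. Since $\vp'/q'-\vp/q=(MS_q)^{-1}\vv/(qq')$, the points $\vp/q$ converge to some $\xi\in\R^2$. To each state attach the normalized error
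\[
\theta:=qMS_q(q\xi-\vp)=\big(\kappa q^a(q\xi_1-p_1),\ \tfrac\Delta\kappa q^b(q\xi_2-p_2)\big).
\]
It satisfies
\begin{equation}\label{theta}
R\,\theta=\vv+(R^{-a}\theta_1',\,R^{-b}\theta_2'),
\end{equation}
and it is the sum of the series obtained by iterating \eqref{theta}. Applying \eqref{theta} to the partial sums, we see that a bound on a seminorm of $\theta$ holds at all states as soon as \eqref{theta} carries it from $\theta'$ to $\theta$.

\begin{lemma}\label{posdim}
Suppose in addition that $R|e_1'|-|\theta_1'|\ge1/6$ at every step, for every sequence of signs. Then the resulting points $\xi$ form a set of positive dimension.
\end{lemma}

\begin{proof}
By \eqref{theta}, $\theta_1=R^{-1-a}(Re_1'+\theta_1')$. So $\theta_1$ has the sign of $v_1$ and is bounded away from $0$. Two sign sequences that first differ after $i$ steps thus give limits at distance $\gg q^{-2}\ge169^{-i}$. By the mass distribution principle the dimension is at least $\log2/\log169$.
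\end{proof}

\subsection{Simultaneous approximation}

\begin{proposition}\label{simul}
Let $\Delta=17$ and $\kappa=7$. For a set of $\xi$ of positive dimension, no $(\vp^*,q^*)\in\Z^2\times\N$ satisfies
\begin{equation}\label{bad1}
\kappa\,|q^*\xi_1-p_1^*|<(q^*)^{-a},\qquad\tfrac\Delta\kappa\,|q^*\xi_2-p_2^*|<(q^*)^{-b}.
\end{equation}
\end{proposition}

\begin{proof}
Go straight if $|e_1|\ge7$, and otherwise turn with threshold $7$. In both cases take $|v_1|-2<R\le|v_1|-1$.

\smallskip\noindent\textbf{Step 1: bounds on the states.}
We show by induction that
\begin{equation}\label{inv1}
2.85\le|e_1|<14,\qquad|e_2|\le2.7,\qquad|e_1e_2|\le8.4 .
\end{equation}
This holds initially. It implies \eqref{canturn}, because $7\cdot2.7+8.4<34$. For both kinds of step it gives
\[
\max(7,|e_1|)\le|v_1|<14,\qquad|v_2|\le6,\qquad5<R<13,\qquad|v_1|<1.4R .
\]
Hence $14>|e_1'|\ge|v_1|/\sqrt{|v_1|-1}\ge7/\sqrt6>2.85$. Also $|e_2'|\le6/\sqrt5<2.7$ and $|e_1'e_2'|=|v_1v_2|/R\le8.4$. This proves \eqref{inv1}.

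Put $\epsilon=\theta-\vv/R$. Since $1.6\cdot5^{-3/2}<0.15$ and $(6+1.5)/5=1.5$, \eqref{theta} gives
\[
|\theta_1|\le1.6,\qquad|\theta_2|\le1.5,\qquad|\epsilon_1|\le1.6R^{-1-a}<0.15,\qquad|\epsilon_2|\le1.5/R .
\]
In particular Lemma \ref{posdim} applies.

\smallskip\noindent\textbf{Step 2: determinants.}
Put $\delta=|\det(\theta,\ve)|$. We claim that at every step
\begin{equation}\label{det1}
\delta<6,\qquad\|\ve\|_1+\delta<17,\qquad\|\vv\|_1+6/R<17 .
\end{equation}
By Step 1, $\delta\le|\det(\vv,\ve)|/R+0.15|e_2|+2.1$.

For a straight step, $|e_2|\le1.2$ and $\|\ve\|_1\le|e_1|+8.4/|e_1|\le14.6$. Thus $\delta<2.3$, and \eqref{det1} follows.

For a turn, $\delta\le3.4+0.405+2.1<6$ and $\|\ve\|_1\le9.7$. The function $x+6/(x-2)$ increases for $x\ge7$. So with $s=|e_1|\in[2.85,7]$ we have
\[
\|\vv\|_1+\frac6R\le7+s+\frac{17}s+\frac6{5+s}.
\]
The right side is convex in $s$. It is less than $16.6$ at $s=2.85$ and less than $16.93$ at $s=7$. This proves \eqref{det1}.

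\smallskip\noindent\textbf{Step 3: there are no solutions.}
Suppose that \eqref{bad1} holds, and take the step with $q\le q^*<q'$. Put $y=q^*/q\in[1,R)$, and let $\vw$ be the image of $(\vp^*,q^*)$ under \eqref{farey}. The vector
\[
\vx:=y\theta-\vw=qMS_q(q^*\xi-\vp^*)
\]
satisfies $|x_1|<y^{-a}$ and $|x_2|<y^{-b}$. By \eqref{theta}, $|\det(\theta,\vv)|=\delta'/R$. Therefore
\[
|\det(\vw,\vv)|\le y\delta'/R+y^{-b}|v_1|+y^{-a}|v_2| .
\]
The right side is convex in $y$. It equals $\|\vv\|_1+\delta'/R$ at $y=1$ and $\|\ve'\|_1+\delta'$ at $y=R$. By \eqref{det1} it is less than the covolume $17$, so $\vw\in\Z\vv$.

Thus $(\vp^*,q^*)=i(\vp',q')+j(\vp,q)$ with $i,j\in\Z$, and $j\ne0$ because $0<q^*<q'$. Then $\vx=j\vv/R+y\epsilon$, and the first coordinate gives
\[
|v_1|/R<y^{-a}+1.6\,yR^{-1-a}.
\]
The right side is again convex in $y$. At $y=1$ it is less than $1+1/R\le|v_1|/R$. At $y=R$ it equals $2.6R^{-a}<|e_1'|R^{-a}=|v_1|/R$. This is a contradiction.
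\end{proof}

\subsection{One linear form}
Transference would lose a constant factor, so we run the recursion again with different rules.

\begin{proposition}\label{form}
Let $\Delta=7/2$ and $\kappa=2$. For a set of $\xi$ of positive dimension, there are no $T\ge1$ and $(\vh,p)\in(\Z^2\times\Z)\nz$ with
\begin{equation}\label{bad2}
|\vh\cdot\xi-p|<\frac{\Delta}{17\,T},\qquad\kappa\,|h_2|<T^b,\qquad\tfrac\Delta\kappa\,|h_1|<T^a .
\end{equation}
\end{proposition}

\begin{proof}
Put $\eta=16/7$. If $|e_1|\ge8^b$, go straight and take $R\in(5/2,7/2]$. Otherwise turn with threshold $V=8^b+\eta^b$ and take $R\in(7,8]$. We shall use the norm $\|\vx\|_*=(2/7)^a|x_1|+(2/7)^b|x_2|$.

\smallskip\noindent\textbf{Step 1: bounds on the states.}
We show by induction that
\begin{equation}\label{inv2}
|e_1|\ge\eta^b,\qquad|e_2|\le\tfrac78,\qquad\|\ve\|_1\le\tfrac72,\qquad\|\ve\|_*+0.95\,(\tfrac25)^b\le2.375 .
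\end{equation}
This holds initially. A straight step shrinks both coordinates and gives $|e_1'|\ge8^b(7/2)^{-b}=\eta^b$, so it preserves \eqref{inv2}.

For a turn, \eqref{canturn} holds because $\frac78(2\sqrt8+\sqrt\eta)<7$. Further,
\[
|e_1'|\ge8^{-b}V\ge1+\sqrt{2/7}>\sqrt\eta\ge\eta^b,\qquad
|e_2'|\le\tfrac72\,\eta^{-b}\,7^{-a}=\tfrac12\big(\tfrac{49}{16}\big)^b\le\tfrac78 .
\]
Let $s=|e_1|\in[\eta^b,8^b]$ and $\bar\vv=(V+s,\,7/(2s))$. In absolute value, the coordinates of $\vv$ are at most those of $\bar\vv$, and the coordinates of $\ve'$ are at most those of $S_7\bar\vv$. Each of the four quantities in the table below is convex in $s$. At $s=\eta^b$ and at $s=8^b$ it is a positive combination of exponential functions of $b$, and hence convex in $b\in[0,1/2]$. So it is at most the largest entry of its column, where the entries are rounded up.
\[
\begin{array}{l|cccc}
&\|\bar\vv\|_1&\|\bar\vv\|_*&\|S_7\bar\vv\|_1&\|S_7\bar\vv\|_*+0.95(2/5)^b\\\hline
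b=0,\ s=1&6.5&4.36&3.5&2.31\\
b=1/2,\ s=\sqrt\eta&8.17&4.37&3.09&2.26\\
b=1/2,\ s=\sqrt8&8.41&4.50&3.18&2.30
\end{array}
\]
This proves \eqref{inv2}. It also shows that $\|\vv\|_1\le8.41$ and $\|\vv\|_*\le4.5$ for a turn.

For both norms, \eqref{theta} gives $R\|\theta\|\le\|\vv\|+R^{-b}\|\theta'\|$. It follows that
\begin{equation}\label{theta2}
\|\theta\|_1\le7/3,\qquad\|\theta\|_*\le0.95 .
\end{equation}
Indeed, for a straight step $\frac25(\frac72+\frac73)=\frac73$ and $\frac25\cdot2.375=0.95$. For a turn, $\frac17(8.41+\frac73)<\frac73$ and $\frac17(4.5+0.95)<0.95$. Since $\frac52-\frac73=\frac16$, Lemma \ref{posdim} applies.

\smallskip\noindent\textbf{Step 2: two integers.}
Suppose that \eqref{bad2} holds. Then $\vh\ne0$. Take the step with $q\le T\le q'$, and put
\[
\tau=T/q\in[1,R],\qquad\vw=MS_q(h_2,-h_1),
\]
so that $|w_1|<\tau^b$ and $|w_2|<\tau^a$. Consider the integers $j=\vh\cdot\vp-pq$ and $j'=\vh\cdot\vp'-pq'$. Since $\det(MS_q)=\Delta/q$, we have
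\begin{equation}\label{pair}
\det(\vw,\vv)=\Delta\,(j'-Rj).
\end{equation}
If $j=0$, then $(\vh,-p)$ is orthogonal to the primitive vector $(\vp,q)$. It is then the cross product of $(\vp,q)$ with an integer vector, which gives $\vw\in\Lambda(\vp,q)$.

In the same way, $j'=0$ would give $S_R\vw\in\Lambda(\vp',q')$. Both coordinates of $S_R\vw$ are less than $1$ in absolute value, so $|\det(S_R\vw,\ve')|<\|\ve'\|_1\le\Delta$. Then $S_R\vw$ would be a non-zero integer multiple of $\ve'$, which is impossible as $|e_1'|\ge1$. Hence $j'\ne0$.

\smallskip\noindent\textbf{Step 3: there are no solutions.}
Put $r=q'/T=R/\tau\in[1,R]$. From $j'=q'(\vh\cdot\xi-p)-\vh\cdot(q'\xi-\vp')$ we get
\[
|j'|\le\psi(r):=\tfrac7{34}\,r+\tfrac27\big(r^{-a}|\theta_1'|+r^{-b}|\theta_2'|\big).
\]
By \eqref{theta2}, $\psi(1)\le\frac7{34}+\frac23<1$ and $\psi(\frac72)\le\frac{49}{68}+\frac{19}{70}<1$. By convexity, $\psi<1$ on $[1,\frac72]$. On $[\frac72,8]$ we have $\psi\le\frac{28}{17}+\frac{19}{70}<2$. As $j'\ne0$, we conclude that $r>7/2$ and $|j'|=1$. In particular the step is a turn, and $\tau<\eta$.

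Now \eqref{pair} gives $R|j|\le1+\eta\|\vv\|_1/\Delta<6.5$, so $j=0$. Thus $\vw\in\Lambda(\vp,q)$ and $|\det(\vw,\vv)|=\Delta$. Since $\ve,\vv$ is a basis of this lattice, $\vw\in\pm\ve+\Z\vv$. But then
\[
|w_1|\ge\min\big(|e_1|,\,|v_1|-|e_1|\big)\ge\eta^b>\tau^b,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
If $(m,n)=(2,1)$, let $A$ be a column $\xi$ from Proposition \ref{simul}. For large $t$, the lattice $g_tx_A$ has no non-zero point in the open box with half-sides $(1/7,\,7/17,\,1)$. Indeed, such a point would come from an integer vector with $0<|q^*|<e^t$, and would give a solution of \eqref{bad1}.

If $(m,n)=(1,2)$, then $\vb=(b,a)$. Let $A=(\xi_2,\xi_1)$ with $\xi$ from Proposition \ref{form}. For $t\ge0$, the lattice $g_tx_A$ has no non-zero point in the open box with half-sides $(7/34,\,1/2,\,4/7)$.

In both cases the product of the half-sides is $1/17$. The same is true of the box $\{\max(\|\vy\|_\va,\|\vy'\|_\vb)^2<1/17\}$. So some $z\in D$ maps the former box onto the latter, and then $\ld(zx_A)\ge1/17$.
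\end{proof}

\subsection{Density of the spectrum}

\begin{proof}[Proof of Theorem \ref{main}]
Condition \eqref{cond} holds in both cases. Denote the set \eqref{target} by $\mathcal S$. When $Fx_A$ is bounded, put
\[
I(A):=\{\ld(zx_A):z\in C\}.
\]
By \eqref{minomega} and Proposition \ref{corr}, this is an interval containing $\lgr_{\rho,\sigma}(A)$.

Identify $A$ with the subspace $u_A^{-1}(\{0\}\times\R^n)$. Then $\mr$ is an open subset of a Grassmannian, on which $\Gamma$ acts by diffeomorphisms. We claim that
\begin{equation}\label{key}
I(A)\cap(c,c')\ne\varnothing\quad\Longrightarrow\quad A\in\Gamma\mathcal S .
\end{equation}
Indeed, apply Theorem \ref{twist} to $O=\{z\in C:c<\ld(zx_A)<c'\}$. By \eqref{minomega} the resulting $A'$ lies in $\mathcal S$. Also $u_{A'}\gamma\in U^-Cu_A$ for some $\gamma\in\Gamma$. As $U^-C$ preserves $\{0\}\times\R^n$, this means that $\gamma A=A'$.

\smallskip\noindent\textbf{Case (ii).}
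Here $C$ contains a copy of $\SL_2(\R)$ acting on two of the coordinates. Let $y\in\omega(x_A)$. By Minkowski's theorem, $y$ has non-zero vectors whose other $d-2$ coordinates are arbitrarily small. An element of $\SL_2(\R)$ makes the remaining two coordinates small as well. By \eqref{minomega}, $\inf I(A)=0$. So \eqref{key} gives
\[
\mathcal S\subset\{A:\lgr_{\rho,\sigma}(A)>c\}\subset\Gamma\mathcal S .
\]
The middle set is non-empty and $\Gamma$ is countable. Hence $\mathcal S$ is non-empty and has the stated dimension.

\smallskip\noindent\textbf{Case (i).}
Equal weights fall under (ii), so let $k=l=1$. Since $\ld$ is $g_t$-invariant, $C$ may be replaced by $D$ in the definition of $I(A)$. For $\vv=(\vy,\vy')\in\R^3$, the infimum of $\max(\|\vy\|_\va,\|\vy'\|_\vb)^2$ over the $D$-orbit of $\vv$ is $|v_1v_2v_3|$. Hence $\inf_{z\in D}\phi(zy)=N(y)$, and \eqref{minomega} gives
\[
\inf I(A)=\nu(A).
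\]
By \eqref{key} and Theorem \ref{floor}(b), $\Gamma\mathcal S$ contains $\{A:\lgr_{\rho,\sigma}(A)>c\}$ up to a set of dimension zero. This proves the equality of dimensions, once we know that $\mathcal S\ne\varnothing$.

If $c'>1/17$, take any $A$ with $\lgr_{\rho,\sigma}(A)>c$. By Theorem \ref{floor}(a), $\inf I(A)<c'$, so $I(A)$ meets $(c,c')$. If $c'\le1/17$, then Theorems \ref{explicit} and \ref{floor}(b) provide $A$ with $\nu(A)=0$ and $I(A)\supset(0,1/17]$. Either way $\mathcal S\ne\varnothing$ by \eqref{key}.

\smallskip
In both cases every open subinterval of $[0,L_{\rho,\sigma}]$ meets $\mathbb L_{\rho,\sigma}$, which gives the closure. Finally, let $d=3$ and let the gauges be standard. For all weights we have $D\subset C\{g_t:t\in\R\}$, and Theorem \ref{twist} shows that $I(A)\subset\overline{\mathbb L_{\rho,\sigma}}$. Theorem \ref{explicit} then gives $L_{\rho,\sigma}\ge1/17$.
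\end{proof}

\section{Open questions}\label{open}

\subsection{All weights in higher dimensions}
Is the weighted spectrum dense in $[0,L_{\rho,\sigma}]$ for all weights when $m+n\ge4$? Under \eqref{cond} its closure still contains every interval $I(A)$. But if $k=l=1$, then $C$ and $\{g_t\}$ generate only a two-dimensional diagonal group, and $\inf I(A)$ can be positive. For example, let $m=n=2$ and $a_1=b_2>1/2$, and let $A$ be antidiagonal with two badly approximable entries. Then $x_A$ is a direct sum of two planar lattices with bounded trajectories, and $C\omega(x_A)$ is bounded. To repeat our argument one would need an upper bound for $\inf I(A)$ and a construction that matches it.

\subsection{Other gauges}
Let $m+n=3$ and $k=l=1$, and let $\rho,\sigma$ be arbitrary gauges. It is still true that $\nu(A)=0$ implies $\inf I(A)=0$. So our proof shows that the spectrum is dense in $[0,c]$ whenever $\{\lgr_{\rho,\sigma}>c\}$ has positive dimension. Conjecturally every set $\{N\ge\varepsilon\}\subset X_3$ is a finite union of compact $D$-orbits; see \cite{CS,EKL}. The proof of Theorem \ref{floor}(a) would then give $\nu\equiv0$, and hence density in the whole interval. We do not know this unconditionally.

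\subsection{Exact values}
For $n=1$ the weighted spectrum contains an interval starting at $0$, by \cite{WY}. When $m+n=3$ and the weights are unequal, the proof of Theorem \ref{floor}(a) shows that no trajectory $Fx_A$ is asymptotic to a compact $D$-orbit. Does the spectrum contain all of $[0,L_{\rho,\sigma})$ in this case?

\end{document}
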